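# On the unipotent structure of orbit algebras

Claude

*Autonomous unpublished manuscript*

**Abstract.** We show that the algebra of local orders is not a polynomial algebra, which answers a question of Cameron. It is a ring of unipotent invariants, and we prove that, in any bounded range of degrees and up to a finite group, so is the orbit algebra of every oligomorphic group without finite orbits.

## 1 Introduction

Our subject is the algebra that lies behind the enumeration of orbits of an infinite permutation group. A group $G$ acting on a countably infinite set $\Omega$ is *oligomorphic* if it has finitely many orbits on $n$-element subsets for every $n$. Let $A^G_n$ be the space of $G$-invariant functions from these subsets to $\mathbb Q$. Cameron [1] made $A^G=\bigoplus_n A^G_n$ into a commutative graded algebra by setting

$$(fh)(S)=\sum_{S=S'\sqcup S''}f(S')\,h(S''). \tag{1}$$

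The Hilbert series of this *orbit algebra* counts the orbits.

In many examples $A^G$ is a polynomial algebra [2]. For the random graph, the generators correspond to connected graphs. For the ordered rationals with two dense colours, $A^G$ is the shuffle algebra on two letters, which is free on the Lyndon words [3].

Less is known in general. Pouzet [4] proved that $A^G$ is a domain when $G$ has no finite orbit. If moreover the number of orbits grows polynomially, Falque and Thiéry [5] showed that $A^G$ is the invariant ring of a finite group.

A test case is the algebra $L$ of *local orders*, the tournaments in which the out-neighbours and the in-neighbours of every vertex form transitive tournaments. Its group is a transitive extension of the group of the two-coloured rationals. Cameron asked in [2] whether $L$ is polynomial as well. The first dimensions give no reason for doubt. They are $1,1,2,2,4,6,10,16,30,52$, and they fit a polynomial algebra with $1,0,1,0,2,1,4,4,12,15$ generators in degrees $1,\dots,10$.

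**Theorem 1.** *The algebra $L$ is not a polynomial algebra. A minimal set of homogeneous generators satisfies no relation in degree at most $13$. In degree $14$ it satisfies exactly one relation, up to a scalar.*

The proof brings $L$ into a form in which

- the product (1) is the convolution product of a Hopf algebra,
- isomorphism of local orders is a twisted conjugation in a pro-unipotent group,
- a canonical factorization removes the twist, and replaces two letters by infinitely many letters of degrees $1,3,5,5,6,\dots$,
- any four of these letters produce a relation.

The number $14$ is $1+3+5+5$.

The first two letters are easy to see. The first gives the constant function on vertices. The second gives, up to a scalar, the function with value $1$ on transitive triangles and $-3$ on cyclic ones.

The unipotent group is not an accident of this example. Replacing $G$ by its closure for pointwise convergence does not change $A^G$, so we may assume that $G$ is closed.

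**Theorem 2.** *Let $G$ be a closed oligomorphic group with no finite orbit, and let $d\ge1$. There exist*

- *a polynomial ring $C=\mathbb Q[t_1,\dots,t_r]$, with variables of positive degrees,*
- *a unipotent algebraic group $U$ of automorphisms of $C$, with $C^U$ a graded subalgebra,*
- *a finite quotient $F$ of $G$ by an open subgroup, acting on $C^U$ by graded automorphisms,*

*and an injective homomorphism of graded algebras*
$$(C^U)^F\longrightarrow A^G$$
*which is bijective in degrees at most $d$.*

No assumption on growth is made. We shall see that for local orders $F$ is trivial, so that $U$ cannot be trivial once $d\ge14$.

We first translate local orders into words and remove the twist in the Hopf algebra. We then study cyclic words, which gives Theorem 1. After that we turn to arbitrary groups, and we close with some remarks.

## 2 Local orders as words

Choose a countable dense subset of the circle containing no antipodal pair. Write $p\to q$ if the anticlockwise angle from $p$ to $q$ is less than $\pi$. This tournament is homogeneous, and its finite subtournaments are exactly the finite local orders [1, 6]. By definition $L$ is the orbit algebra of its automorphism group. Thus $L_n$ consists of the isomorphism-invariant functions on local orders with $n$ vertices.

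The following dictionary is classical [1, 7]. Cut the circle along a diameter that misses the given points. Colour the points on one half $a$ and those on the other half $b$, and superimpose the halves by a rotation through $\pi$. We obtain a word $w_1\cdots w_n$, and the tournament is recovered by the rule

$$\text{for } i<j:\qquad i\to j\ \text{ if } w_i=w_j,\qquad j\to i\ \text{ if } w_i\ne w_j. \tag{2}$$

Every word occurs, and subwords correspond to induced subtournaments.

Let $\sigma$ exchange $a$ and $b$. Two words give isomorphic tournaments if and only if they are connected by twisted rotations

$$w_1w_2\cdots w_n\longmapsto w_2\cdots w_n\,\sigma(w_1). \tag{3}$$

Indeed, (2) shows that this move preserves the tournament. Conversely, repeated moves bring any chosen vertex to the front, carrying either letter. Once the first vertex and its letter are known, (2) determines all other letters from the tournament, and then it determines their order.

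So $L_n$ is the space of functions on words of length $n$ that are invariant under (3). For $n=3$, the class $\{aba,bab\}$ is the cyclic triangle, and the other six words give the transitive one.

## 3 The Hopf algebra

Let $T=\mathbb Q\langle a,b\rangle$, with the coproduct for which $a$ and $b$ are primitive:

$$\Delta(w)=\sum_{I\subseteq\{1,\dots,n\}}w_I\otimes w_{I^c}.$$

Its graded dual is the shuffle algebra, with product $(\varphi\psi)(w)=(\varphi\otimes\psi)\Delta(w)$. Extend $\sigma$ to an automorphism of $T$. Section 2 identifies $L$ with the subalgebra of *twisted traces*, the forms satisfying

$$\varphi(vw)=\varphi(w\,\sigma(v))\qquad(v,w\in T). \tag{4}$$

The Hopf algebra $T$ is the enveloping algebra $\mathcal U(\mathfrak g)$ of the free Lie algebra $\mathfrak g$ on $a,b$. Let $\mathfrak h\subset\mathfrak g$ be the subalgebra fixed by $\sigma$. Let $\operatorname{Tr}(\mathfrak h)$ be the subalgebra of the graded dual of $\mathcal U(\mathfrak h)$ formed by the ordinary traces, for which $\varphi(vw)=\varphi(wv)$. We claim that restriction is an isomorphism of graded algebras

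$$L\ \xrightarrow{\ \sim\ }\ \operatorname{Tr}(\mathfrak h). \tag{5}$$

To prove this we pass to groups. Complete with respect to degree, and put $\Gamma=\exp\widehat{\mathfrak g}$ and $H=\exp\widehat{\mathfrak h}$. Then $H$ is the subgroup of $\Gamma$ fixed by $\sigma$. The inverse in $\Gamma$ is given by the antipode, and every element has a unique square root.

By the Poincaré–Birkhoff–Witt theorem, evaluation at $\exp\xi$ identifies the graded dual of $T$ with the algebra of polynomials in the coordinates of $\xi$. In particular, the elements of $\Gamma$ span every truncation of $T$. Hence (4) is equivalent to

$$\varphi\bigl(m\,g\,\sigma(m)^{-1}\bigr)=\varphi(g)\qquad(g,m\in\Gamma). \tag{6}$$

In the same way, $\operatorname{Tr}(\mathfrak h)$ is the algebra of class functions in the polynomial ring $\mathcal O(H)$ of functions on $H$.

For $g\in\Gamma$ define

$$u=(g\,\sigma(g))^{1/2},\qquad k=(u^{-1}g)^{1/2},\qquad \rho(g)=k^{-1}uk. \tag{7}$$

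These formulas express the Jordan decomposition of $s=g\sigma$ in the semidirect product $\Gamma\rtimes\langle\sigma\rangle$. They are close in spirit to the even–odd factorization of characters in [8].

We have $u^2=s^2$, so $u$ commutes with $s$ by uniqueness of square roots. Therefore $\tau=u^{-1}s$ is an involution commuting with $u$. Conjugation by $\sigma$ inverts $\tau\sigma=k^2$, so it inverts $k$. This gives $k\sigma k^{-1}=k^2\sigma=\tau$. Three facts follow.

- The element $\rho(g)$ commutes with $\sigma$, so it lies in $H$. Moreover $g=k\,\rho(g)\,\sigma(k)^{-1}$.
- If $g\in H$, then $u=g$ and $k=1$, so $\rho(g)=g$.
- If $g'=mg\sigma(m)^{-1}$, then $s'=msm^{-1}$, $u'=mum^{-1}$ and $\tau'=m\tau m^{-1}$. Hence $k'^{-1}mk$ lies in $H$, and it conjugates $\rho(g)$ to $\rho(g')$.

By the Baker–Campbell–Hausdorff formula, $\rho$ is a polynomial map compatible with the grading. The third fact shows that $\psi\mapsto\psi\circ\rho$ takes $\operatorname{Tr}(\mathfrak h)$ into $L$. The first two show that this map is inverse to restriction. This proves (5).

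It remains to describe $\mathfrak h$. A graded subalgebra of a free Lie algebra is free on homogeneous generators, by the Shirshov–Witt theorem [9]. Call these generators $z_1,z_2,\dots$, in order of degree.

In the basis $a+b,\ a-b$, the algebra $\mathfrak h$ is the part of $\mathfrak g$ of even degree in $a-b$. Witt's formula gives

$$\dim\mathfrak h_n=1,\,0,\,1,\,1,\,3,\,4,\,9\qquad(n=1,\dots,7).$$

Comparing two expressions for the Hilbert series of $\mathcal U(\mathfrak h)=\mathbb Q\langle z_1,z_2,\dots\rangle$, we find

$$\sum_i t^{\deg z_i}=1-\prod_n(1-t^n)^{\dim\mathfrak h_n}=t+t^3+2t^5+t^6+4t^7+\cdots. \tag{8}$$

Thus $z_1,z_2,z_3,z_4$ have degrees $1,3,5,5$, and all other generators have degree at least $6$.

## 4 Cyclic words

By (5), we may now regard $L$ as the algebra of finitely supported functions on cyclic words in $z_1,z_2,\dots$, with the shuffle product. It is graded by *content*, the multiset of letters of a word. The algebra of cyclic words, including the existence of relations in it, has been studied by Diehl, Preiß and Reizenstein [10] in connection with path signatures. We prove directly what we need.

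### 4.1 Four letters

Let $x_i$ take the value $1$ on the word $z_i$ and vanish on all other words. For distinct $i,j,k$, let $V_{ijk}$ take the value $\pm1$ on each rearrangement of $z_iz_jz_k$, according to its sign, and vanish elsewhere. A rotation of three letters is even, so $V_{ijk}\in L$. We have

$$x_1V_{234}-x_2V_{134}+x_3V_{124}-x_4V_{123}=0. \tag{9}$$

To see this, evaluate the left side on a rearrangement of $z_1z_2z_3z_4$ of sign $\varepsilon$. The term in which the factor $x_i$ reads position $p$ contributes $(-1)^{p-1}\varepsilon$. The four contributions cancel.

The eight factors in (9) are linearly independent modulo $L_+^2$, where $L_+$ is the ideal of positive degree. Their contents are distinct, so it suffices to check that none lies in $L_+^2$. This is clear for $x_i$. There is just one cyclic word of content $z_jz_k$, so that part of $L$ is spanned by $x_jx_k$. Hence the part of $L_+^2$ of content $z_iz_jz_k$ is spanned by $x_ix_jx_k$. This function is constant on the six rearrangements, and $V_{ijk}$ is not.

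For a maximal ideal $\mathfrak m$ of a polynomial algebra with residue field $\mathbb Q$, the map $\operatorname{Sym}^2(\mathfrak m/\mathfrak m^2)\to\mathfrak m^2/\mathfrak m^3$ is injective. By (9) this fails for $L_+$. So $L$ is not a polynomial algebra, even if the grading is ignored.

### 4.2 No earlier relation

Choose a minimal generating set of $L$ which is homogeneous for content and includes the $x_i$ and the $V_{ijk}$ with $i<j<k$. Let $P$ be the polynomial ring on this set, and let $J\subset P_+^2$ be the kernel of $P\to L$.

Put $\bar L=L/x_1L$. Since $L$ is a domain, the kernel of $P/x_1P\to\bar L$ is $J/x_1J$. It is enough to show that this kernel vanishes below degree $14$ and is one-dimensional in degree $14$.

If $\psi\in\mathcal O(H)$ and $x_1\psi$ is a class function, then so is $\psi$. Hence $\bar L$ embeds in $\mathcal O(H)/(x_1)$. This is a polynomial ring having $x_2,x_3,\dots$ among its variables.

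Call $z_i$ *heavy* if $i\ge2$. Counting cyclic words gives the following parts of $\bar L$, where $i,j\ge2$ are distinct and $b\ge1$.

| Content | Part of $\bar L$ |
|---|---|
| $z_1^b$, $\ z_1^bz_i$ or $z_1z_i^b$ | zero |
| $z_i^b$ or $z_i^bz_j$ | spanned by $x_i^b$ or $x_i^bx_j$, respectively |
| $z_1^bz_i^2$ | one-dimensional for even $b$, zero for odd $b$ |
| $z_1z_iz_j$ | spanned by $V_{1ij}$ |

Consider a relation in $\bar L$ of fixed content and of degree at most $14$. Let $\ell$ be the multiplicity of $z_1$ in its content. Each monomial has at least two factors, and each factor contains a heavy letter. So the content has two, three or four heavy letters.

*Two heavy letters.* The only possible monomial is $x_ix_j$, which is nonzero. There is no relation.

*Three heavy letters.* If $\ell=0$, there is again only one possible monomial. Let $\ell\ge1$. The relation has the form $\sum x_iR_i=0$, where each $R_i$ has two heavy letters. By the previous case, we may identify $R_i$ with its image in $\bar L$. If the three heavy letters are equal, the sum has one term, and that term must be trivial.

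Suppose that the heavy content is $z_i^2z_j$ with $i\ne j$. It has degree at least $11$, so $\ell\le3$. The relation reads $x_iR_i+x_jR_j=0$, with $R_j$ of content $z_1^\ell z_i^2$. Thus $R_j=0$ unless $\ell=2$.

For $\ell=2$, the variable $x_i$ divides $R_j$ in $\mathcal O(H)/(x_1)$. So $R_j$ vanishes at $\exp[z_1,z_i]$, where $x_1=x_i=0$. The indicator of the cyclic word $z_1z_iz_1z_i$ takes the value $1$ at that point, and hence spans this part of $\bar L$. Therefore $R_j=0$, and then $R_i=0$.

If the three heavy letters are distinct, (8) forces the content $z_1z_2z_3z_4$, of degree $14$. The possible monomials are $x_2V_{134}$, $x_3V_{124}$ and $x_4V_{123}$. Let $\alpha_i\in\mathcal O(H)$ be the coefficient of $z_1z_i$ minus the coefficient of $z_iz_1$. The $\alpha_i$ are further independent linear coordinates on $\mathfrak h$, and expansion by positions gives

$$V_{1ij}\equiv x_j\alpha_i-x_i\alpha_j\pmod{x_1}.$$

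The three monomials therefore span a space of dimension two. Their only relation is the reduction of (9).

*Four heavy letters.* The content is $z_1^\ell z_2^4$ with $\ell\le2$, or $z_2^3z_3$, or $z_2^3z_4$. By the table, at most one factor of a monomial contains $z_1$, and the others are among the $x_i$. Every monomial with at least two factors is thus divisible by $x_2$. Cancelling $x_2$ in the domain $\bar L$ leaves a relation of degree at most $11$, which is zero by the cases above.

This completes the proof of Theorem 1.

## 5 Oligomorphic groups

For an arbitrary group we have no words to work with. Their place will be taken by a large polynomial ring on which $G$ acts. Throughout this section, $G$ is closed, oligomorphic and without finite orbits.

### 5.1 Functions at infinity

Let $\mathcal A_n$ consist of the functions from $n$-subsets of $\Omega$ to $\mathbb Q$ that take finitely many values. Formula (1) makes $\mathcal A=\bigoplus\mathcal A_n$ an algebra containing $A^G$. Let $N$ be the ideal of those $f$ for which some finite subset of $\Omega$ meets every set in the support of $f$. Put

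$$B=\mathcal A/N.$$

We show that **$B$ is a polynomial algebra on homogeneous generators.**

We use the criterion of Erman, Sam and Snowden [11]. A commutative nonnegatively graded $\mathbb Q$-algebra with degree-zero part $\mathbb Q$ is such a polynomial algebra if, for every nonzero homogeneous $f$ of positive degree, some homogeneous derivation $D$ of negative degree has $Df\ne0$.

Let $f\in\mathcal A_n\setminus N$ with $n\ge1$. Its support contains pairwise disjoint sets $K_1,K_2,\dots$. Number the points of each $K_j$ from $1$ to $n$, and let $K_{j,I}$ be the subset with numbers in $I$. Put $R=\mathbb Q[y_1,\dots,y_n]/(y_1^2,\dots,y_n^2)$. For $h\in\mathcal A$ define

$$(\Theta h)(S)=\sum_{I\subseteq\{1,\dots,n\}}y^I\,\lim_j h(S\cup K_{j,I}). \tag{10}$$

The limit is taken along a fixed nonprincipal ultrafilter. It exists because $h$ has finitely many values.

A finite set $S$ misses almost all $K_j$. A splitting of $S\cup K_{j,I}$ is then a splitting of $S$ together with a splitting of $I$. Hence $\Theta$ extends to an $R$-algebra endomorphism of $\mathcal A\otimes R$. It preserves $N\otimes R$, and it is the identity modulo the nilpotent ideal $(y_1,\dots,y_n)$.

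It follows that $\log\Theta=\sum_{I\neq\emptyset}y^ID_I$, where each $D_I$ induces a derivation of $B$ of degree $-|I|$. The coefficient of $y_1\cdots y_n$ in $\Theta f$ is a nonzero constant. So $\Theta f\ne f$ in $B\otimes R$, and some $D_If$ is nonzero in $B$. The criterion applies.

### 5.2 Removing a finite defect

Next we show that the quotient map induces an isomorphism

$$A^G\ \xrightarrow{\ \sim\ }\ B^G. \tag{11}$$

Neumann's separation lemma [12] says that a group with no finite orbit can move any finite set off any other finite set. Hence $A^G\cap N=0$, and the map is injective.

For surjectivity we need a theorem of Brailovsky, Pasechnik and Praeger [13]. If $X$ is a finite or infinite subset of a $G$-set, and $|gX\setminus X|$ is bounded independently of $g$, then $X$ differs from a $G$-invariant subset in finitely many elements.

Fix $n\ge1$. We say that $h\in\mathcal A_n$ is *covered* by a family of sets if every set in its support contains a member of the family. Let $N^{(k)}$ consist of the functions covered by finitely many $k$-sets. Then $N^{(1)}=N_n$ and $N^{(n+1)}=0$. It suffices to prove the following for $1\le k\le n$.

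> If $gf-f\in N^{(k)}$ for all $g\in G$, then $f$ can be changed by an element of $N^{(k)}$ so that $gf-f\in N^{(k+1)}$ for all $g\in G$.

We first make the covers uniform. Let $G_t$ be the set of $g$ for which $gf-f$ is covered by at most $t$ sets of size $k$. Clearly $G_t^{-1}=G_t$ and $G_sG_t\subseteq G_{s+t}$.

Each $G_t$ is closed. Indeed, $(gf)(S)$ is a locally constant function of $g$. Also, a family of finite sets has a cover by at most $t$ sets of size $k$ as soon as each finite subfamily has one. To see this, take an ultrafilter limit of the covers of the finite subfamilies. Any fixed member $S$ contains the $i$-th covering set almost always, for some $i$. That set is then almost always the same, since $S$ has finitely many subsets.

By Baire's theorem some $G_t$ has an interior point, so $G_{2t}$ contains an open subgroup. An open subgroup of an oligomorphic group has finitely many double cosets. Hence $G=G_t$ for a sufficiently large $t$.

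For a $k$-set $K$, let $\gamma_K(f)\in B_{n-k}$ be the class of the function $S\mapsto f(K\cup S)$, taken to be zero when $S$ meets $K$. If $h$ is covered by $k$-sets $K_1,\dots,K_t$, then

$$\gamma_K(h)=0\qquad\text{for }K\notin\{K_1,\dots,K_t\}, \tag{12}$$

because every $S$ with $h(K\cup S)\neq0$ must meet some $K_i$.

Consider the graph $X=\{(K,\gamma_K(f))\}$, with $K$ running over all $k$-sets. Its translate $gX$ is the corresponding graph for $gf$. By (12), $|gX\setminus X|\le t$ for all $g$. So there is an invariant set $Y$ differing from $X$ in finitely many elements.

The sets $K$ over which $Y$ does not have exactly one element form a finite invariant family. This family is empty, since $G$ has no finite orbit. Thus $Y$ is the graph of an equivariant function, and this function equals $\gamma_K(f)$ for all but finitely many $K$.

For each exceptional $K$, add to $f$ a function covered by $K$ alone that corrects $\gamma_K(f)$. By (12) no other value is affected. Now $gf-f$ still lies in $N^{(k)}$, and $\gamma_K(gf-f)=0$ for every $K$.

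If $k=n$, this says that $gf=f$. If $k<n$, it allows us to replace each covering set $K$ of $gf-f$ by finitely many sets $K\cup\{p\}$ with $p\notin K$. In both cases $gf-f\in N^{(k+1)}$. This proves (11).

### 5.3 The unipotent group

We identify $A^G$ with $B^G$, and we fix a homogeneous basis $M$ of $A^G_1\oplus\dots\oplus A^G_d$.

Call a subalgebra of $B$ a *factor* if it is generated by finitely many homogeneous elements of $B_+$ that are linearly independent modulo $B_+^2$. By Section 5.1, such elements extend to a free homogeneous generating set of $B$. A factor $C$ is therefore a polynomial ring, and $B=C[Z]$ for a set $Z$ of further variables of positive degrees.

Among the factors containing $M$, choose $C$ with the smallest number of generators. Then **every graded endomorphism $\phi$ of $C$ fixing $M$ pointwise is an automorphism.**

To prove this, apply Fitting's lemma in each degree. It gives $C=C'\oplus I$, where $C'=\bigcap_j\phi^j(C)$ is a subalgebra containing $M$ and $I=\bigcup_j\ker\phi^j$ is an ideal. So $C'$ is a retract of $C$, and $C'_+/(C'_+)^2\to C_+/C_+^2$ is injective. Hence $C'$ is itself a factor. By minimality this injection is onto, so $C'=C$ and $\phi$ is bijective.

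Let $t_1,\dots,t_r$ be the generators of $C$. The substitutions

$$t_i\longmapsto t_i+(\text{terms of degree less than }\deg t_i)$$

form a unipotent algebraic group of automorphisms of $C$. Let $U$ be the closed subgroup fixing $M$ pointwise, and put $E=C^U$. The dilations of $C$ normalize $U$, so $E$ is graded. It contains $M$.

We now show that **$G$ preserves $E$**, although it need not preserve $C$.

Let $g\in G$. For $\zeta\in\mathbb Q^Z$, let $\phi_\zeta:C\to C$ be the map $g:C\to B=C[Z]$ followed by evaluation at $Z=\zeta$. Each $\phi_\zeta$ fixes $M$. The map $\phi_0$ is graded, so it is an automorphism, and it normalizes $U$.

For homogeneous $c$, the difference $\phi_\zeta(c)-\phi_0(c)$ has lower degree than $c$. Therefore

$$\phi_0^{-1}\phi_\zeta\in U\qquad\text{for every }\zeta. \tag{13}$$

If $c\in E$, then (13) says that the polynomial $gc\in C[Z]$ takes the value $\phi_0(c)$ at every rational point. It is thus constant, and $gc=\phi_0(c)\in E$.

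Finally, **$G$ acts on $E$ through a finite quotient.**

The stabilizer of a homogeneous element of $B$ is a countable union of closed sets, as we saw in Section 5.2. For an element of $E$ it has countable index, because $E$ is countable. By Baire's theorem it is open.

The fraction field of $E$ is a subfield of $\mathbb Q(t_1,\dots,t_r)$, so it is generated by finitely many homogeneous elements of $E$. The kernel of the action on $E$ is the intersection of their stabilizers. It is thus an open normal subgroup. Its cosets are its double cosets, so it has finite index.

Let $F$ be the quotient by this kernel. We have obtained

$$M\subset(C^U)^F\subset B^G=A^G,$$

which is Theorem 2.

## 6 Final remarks

We have described the algebra of local orders through conjugation in a pro-unipotent group, and we have found unipotent invariants again in the general case. Three comments put the two results in context.

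- **The group $U$ cannot be omitted.** Let $G$ be the group of the tournament of Section 2. By (2), a point stabilizer $G_p$ is the automorphism group of the ordered rationals with two dense colours. An open normal subgroup of $G_p$ contains the pointwise stabilizers of finite sets lying arbitrarily far to the right. So it contains all automorphisms of bounded support. These are dense, so the subgroup is all of $G_p$.

  Since $G$ is transitive on unordered pairs, $G_p$ is a maximal subgroup of infinite index. Hence $G$ has no proper open normal subgroup of finite index, and $F=1$ in Theorem 2. Relation (9) then forces $U\ne1$ for every $d\ge14$.

- **The Hilbert series does not count the generators.** For $L$, the numbers obtained by assuming freeness are correct up to degree $13$. In degree $14$ the true number of minimal generators is larger by one.

- **Other transitive extensions behave differently.** The other example raised in [2] is the algebra of two-graphs, where an elementary Fourier expansion suffices. A two-graph is a switching class of signs on pairs. The switching-invariant monomials in these signs are indexed by graphs with all degrees even. Summing such a monomial over all labellings of the vertices gives a basis element, and (1) multiplies these elements by disjoint union. That algebra is therefore polynomial on the connected even graphs.
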